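# Finite-Amplitude Limits of the Morphological Stability of a Growing Crystal: An Exact Test of the Entropy Production Binodal

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Diffusion-limited crystal growth in the Mullins–Sekerka approximation is analysed without assuming a small perturbation. For a cylinder with $k$ protrusions, the smallest radius at which self-similar cellular growth is possible is found in the limit of large $k$. Its ratio to the spinodal radius tends to $16\pi/\Gamma(1/4)^4=0.2909\ldots$, whereas the same ratio for the entropy production binodal tends to 1. An exact critical radius for growth of the mean-square amplitude is also derived for arbitrary shapes. Its minimum is of order $k$ rather than $k^2$, and lies below the entropy production binodal for every $k\ge2$. The binodal of the sphere is violated by a spheroid.

*PACS*: 05.70.Ln; 81.10.Aj.

*Keywords*: morphological transition; metastability; entropy production; self-similar growth.

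## I. INTRODUCTION

A round crystal growing from solution becomes unstable to an infinitesimal perturbation at the radius $R^S$ found by Mullins and Sekerka [1] and by Coriell and Parker [2]. Its response to finite perturbations is much less understood. Two questions are relevant here.

1. How far does the metastable region extend? Martiouchev, Seleznev and Kuznetsova [3] compared the local entropy productions of perturbed and unperturbed growth. They interpreted the radius $R^b<R^S$ at which these are equal as a binodal, below which round growth is stable even to finite perturbations. Weakly nonlinear theory [4] does not reach amplitudes large enough to test this. Later computations for individual harmonics found that the critical radius falls with amplitude to approximately $R^b$, both for crystals [5–7] and for Hele-Shaw flow [8]. They are the main support for the hypothesis, which to my knowledge has been neither proved nor disproved.

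2. Which non-round forms can coexist with the round one? Self-similar crystals were found numerically by Li, Lowengrub, Leo and Cristini [9], and self-similar fingers in a wedge were studied by Ben Amar [10]. Steady cells of a *planar* front obey the pendulum equation [11]. Ehrnström, Escher and Matioc [12] proved that the corresponding graphs exist down to $0.2909\ldots$ of the linear threshold. That constant is therefore not new. It does not settle the radial problem, which is not an ordinary differential equation and in which fingers as long as the radius must be considered.

The aim of this work is to obtain the finite-amplitude limits from the nonlinear equations, with no selection principle, and to compare them with $R^b$.

Section II derives an exact expression for the growth rate of a finite perturbation. Section III determines the limit of self-similar growth of a cylinder, then treats arbitrary cylindrical shapes, and finally the sphere. The Conclusion gives the scope of the results.

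## II. EXPRESSION FOR THE GROWTH RATE OF A FINITE PERTURBATION

Consider a cylinder with smooth cross-section $r<r(\varphi)$ of area $\pi R^2$. Put $u=(C-C_0)/(C_0d)$, where $C$ is the concentration, $C_0$ the solubility and $d$ the capillary constant. In suitable time units the quasistationary problem [1,2] is

$$\nabla^2u=0\ \text{ in the solution},\qquad u=\kappa,\quad V=\partial_nu\ \text{ on the boundary},\tag{1}$$

$$u=1/R^*+J\ln\big(r/(e^AR)\big)+o(1),\qquad r\to\infty .\tag{2}$$

Here $\kappa$ is the curvature, $V$ the normal velocity, $R^*$ the nucleation radius and $J=R\dot R$. The number $A$ fixes the size of the diffusion zone ($A=2.9$ in the example of [3]). It is treated as a constant, with $A\ge2$.

Call a crystal *admissible* if $r(\varphi)>0$ has period $2\pi/k$, $k\ge2$, and $r_{\max}\le e^{3/2}R$. The last condition keeps it inside the diffusion zone. Slopes, curvatures and groove depths are unrestricted.

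Let $\Lambda=JR$. For a circle $R/R^*=1+A\Lambda$. The spinodal and the binodal of [3] correspond to

$$\Lambda^S=k(k+1),\qquad \Lambda^b=\frac{2k(k^2-1)}{2k-1}.\tag{3}$$

In particular, $R^b/R^S\to1$ as $k\to\infty$.

Let $f(\zeta)=\rho\zeta\,(1+O(\zeta^{-k}))$ map $|\zeta|>1$ conformally onto the solution, and put $q=\ln(\rho/R)$. The capacity $\rho$ satisfies [13]

$$R\le\rho\le r_{\max},\qquad \rho\ge4^{-1/k}r_{\max},\tag{4}$$

with $\rho=R$ only for a circle. The last inequality holds because the crystal contains $k$ equally spaced radial segments of length $r_{\max}$.

Write $\langle\cdot\rangle$ for the boundary average over $\varphi$, and $\langle\cdot\rangle_\alpha$ for the average over $\alpha=\arg\zeta$. Put $\bar\kappa=\langle\kappa\rangle_\alpha$. Then $u=Jg+\tilde\kappa$, where $g=\ln|\zeta|$ and $\tilde\kappa$ is the bounded harmonic extension of $\kappa$. Since $\tilde\kappa(\infty)=\bar\kappa$, condition (2) gives

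$$R/R^*=R\bar\kappa+(A-q)\Lambda .\tag{5}$$

With $h=(f')^{-1/2}=\sum_{n\ge0} h_n\zeta^{-nk}$ one has $\kappa=|h|^2-2\,\mathrm{Re}(\zeta h'\bar h)$. Hence

$$\bar\kappa=\sum_{n\ge0}(1+2nk)|h_n|^2\ge1/\rho .\tag{6}$$

Now apply Green's identity to the bounded harmonic functions $\tilde\kappa$ and $\ln r-g$, as in Richardson's method of moments [14]. On the boundary $\partial_n\ln r\,ds=d\varphi$ and $\partial_ng\,ds=d\alpha$. Also $\langle\ln r\rangle_\alpha=\ln\rho$. It follows that

$$\frac1{2\pi}\oint V\ln r\,ds=J\ln\rho+\langle\kappa\rangle-\bar\kappa .\tag{7}$$

Measure the deviation from a circle by

$$N=\pi\langle r^2\ln(r/R)\rangle\ge0 .$$

This is the integral of $\ln r$ over the crystal minus its integral over the disc of equal area. It vanishes only for the circle. For small deviations $N\simeq\frac12\int(r-R)^2d\varphi$, so $N$ extends the squared amplitude of the linear theory to all shapes. (For a planar front without net flux, the squared amplitude is a known Lyapunov functional [15].) Subtracting from (7) its value for the disc gives

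$$\dot N=2\pi\big[Jq-(\bar\kappa-\langle\kappa\rangle)\big].\tag{8}$$

By (5) and (8), $N$ increases for a non-circular crystal exactly when $R>R_c$, where

$$\frac{R_c}{R^*}=R\bar\kappa+(A-q)\Lambda_c=A\Lambda_c+R\langle\kappa\rangle,\qquad \Lambda_c=\frac{R(\bar\kappa-\langle\kappa\rangle)}{q}.\tag{9}$$

The value of $R_c/R^*$ depends only on the shape and on $A$. For a single harmonic of vanishing amplitude it reduces to $R^S/R^*$.

Finally, put $\eta=\ln r$, $p=d\eta/d\varphi$ and $y=(1+p^2)^{-1/2}$. Thus $y$ is the cosine of the *tilt*, the angle between the normal and the radius. The curvature is $\kappa=(y-y^3\,dp/d\varphi)/r$. One integration by parts gives

$$\langle\kappa\rangle=\langle1/r\rangle-\langle F(p)/r\rangle,\qquad F(p)=1-\frac{1-p^2}{\sqrt{1+p^2}} .\tag{10}$$

## III. THE LIMITS OF ROUND GROWTH. COEXISTENCE AND FINITE-AMPLITUDE INSTABILITY

### 1. Planar cells

The following facts are known [12], and are recalled in the form needed below. Consider

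$$K(Z)\equiv-\frac{Z''}{(1+Z'^2)^{3/2}}=\gamma Z .\tag{11}$$

Its first integral is $(1+Z'^2)^{-1/2}=y_m+\gamma Z^2/2$. For $0<y_m<1$ the solution is periodic, with half-period $2I(y_m)/\sqrt\gamma$, where

$$I(y_m)=\int_{y_m}^1\frac{y\,dy}{\sqrt{2(1-y^2)(y-y_m)}}=\sqrt2\int_0^{\pi/2}\frac{y\,d\vartheta}{\sqrt{1+y}},\qquad y=y_m+(1-y_m)\sin^2\vartheta .$$

The second form shows that $I'>0$ and $I(1)=\pi/2$. A solution with maximum slope angle $\theta$ has minimal period $2\pi$ when $\gamma=G(\theta)$, where

$$G(\theta)=\Big[\frac2\pi I(\cos\theta)\Big]^2,\qquad G(0)=1,\qquad G_*\equiv G(\pi/2)=\frac{16\pi}{\Gamma(1/4)^4}.\tag{12}$$

The function $G$ is strictly decreasing.

### 2. The self-similar growth of a cylindrical crystal

Call an admissible crystal *cellular* if $r(\varphi)$ is even and $dr/d\varphi<0$ for $0<\varphi<\pi/k$. It grows *self-similarly* if $\partial_tr=cr$ with a constant $c>0$. In that case

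$$V\,ds=cr^2d\varphi,\qquad J=cR^2,\qquad \Lambda=cR^3 .$$

The perturbation of such a crystal grows in proportion to $R$ in every norm. Conclusions drawn from these crystals therefore do not depend on how amplitude is measured.

**A bound on the curvature gradient.** Take any cellular self-similar crystal. In the half-cell $0<\varphi<\pi/k$ of the solution, let $\psi$ be the harmonic conjugate of $u$. It is bounded, and by symmetry it is constant on both bounding rays. Normalise it to vanish on $\varphi=0$. On the crystal it then equals

$$\Psi(\varphi)=c\int_0^\varphi r^2d\varphi .$$

Since $r$ decreases, $\Psi$ is concave. So $\psi-\Psi(\varphi)$ is bounded and subharmonic in the half-cell, and vanishes on its boundary. By the maximum principle it is nonpositive, and hence $\partial_n\psi\le\partial_n\Psi$ on the crystal.

For counterclockwise arclength $s$, the Cauchy–Riemann equations give $\partial_n\psi=-d\kappa/ds$. Also $\partial_n\Psi=-cr\,dr/ds$, and $dr/ds<0$. Therefore

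$$d\kappa/dr\le cr .\tag{13}$$

**Comparison with the planar cell.** Regard $y$ as a function of $\eta\in[\eta_0,\eta_1]$, where $\eta_0$ is the trough and $\eta_1$ the tip. Then $\kappa=(y+y')/r$, and (13) becomes $y''\le y+cr^3$. Hence

$$y''\le a^2,\qquad a(\eta)=\sqrt c\,e^{3\eta/2}+4 .$$

At both ends $y$ takes its maximum value 1. Extending $y$ by the constant 1 creates only concave corners, so the inequality holds on the whole line in the sense of distributions.

Let $y_m=\min y$. For $\eta_0<\eta<\eta_1$ and any real $\tau$, Taylor's formula gives

$$y_m\le y(\eta)+y'(\eta)\tau+\tfrac12\tau^2a(\eta)^2e^{3|\tau|}.$$

Choose $|\tau|=\sqrt{2(y-y_m)}/a\le\sqrt2/a$, with sign opposite to that of $y'$. For $a\ge4$ one has $a(e^{3\sqrt2/a}-1)/2<4$. Consequently

$$|y'|\le b\sqrt{2(y-y_m)},\qquad b=\sqrt c\,r^{3/2}+8 .\tag{14}$$

Now $|d\varphi|=y\,d\eta/\sqrt{1-y^2}$, and $y$ passes from 1 to $y_m$ and back. Thus

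$$\int_0^{\pi/k}b\,d\varphi\ \ge\int_{\eta_0}^{\eta_1}\frac{y\,|y'|\,d\eta}{\sqrt{2(1-y^2)(y-y_m)}}\ \ge\ 2I(y_m).$$

Since $\langle r^{3/2}\rangle\le R^{3/2}$, the left side is at most $(\pi/k)(\sqrt\Lambda+8)$. If the tilt nowhere exceeds $\theta\le\pi/2$, it follows that

$$\sqrt\Lambda\ \ge\ k\sqrt{G(\theta)}-8 .\tag{15}$$

This holds for every $k$ and for fingers of any length.

**From the flux to the radius.** To use (15) in (5), one must show that $q$ is small. Let $k$ be large and $R\le R^S$. The symbol $\lesssim$ denotes inequality up to an absolute constant. Since $A-q\ge A/4$, formulas (5) and (6) give $\Lambda\lesssim k^2$. By (15), $\Lambda\gtrsim k^2$.

First, $r_{\min}\gtrsim R$. If $y\ge1/2$ everywhere, then $|p|\le\sqrt3$ and $\eta_1-\eta_0\le\sqrt3\pi/k$, which suffices. Otherwise let $\eta_*$ be the first point where $y=1/2$. Again $\eta_*-\eta_0\le\sqrt3\pi/k$, while (14) gives

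$$1/2\le\sqrt2\,b(\eta_*)(\eta_*-\eta_0).$$

Thus $b(\eta_*)\gtrsim k$, and so $cr_{\min}^3\gtrsim k^2\gtrsim cR^3$.

It now follows from (14) that $|\kappa|\le(1+\sqrt2\,b)/r\lesssim k/R$. For self-similar growth, (7) reads

$$\Lambda\,\langle(r/R)^2\ln(\rho/r)\rangle=R(\bar\kappa-\langle\kappa\rangle).$$

The right side is $O(k)$, so the average on the left is $O(1/k)$. By (4), this remains true with $r_{\max}$ in place of $\rho$. The integrand is then nonnegative and its weight is bounded below. Using $\langle\ln r\rangle\le\ln R$, we get

$$q\le\ln(r_{\max}/R)\le\langle\ln(r_{\max}/r)\rangle\lesssim1/k .$$

Formulas (5) and (15) now give

$$R/R^S\ge G(\theta)-O(1/k).\tag{16}$$

For $R>R^S$ this inequality is trivial.

**Existence.** Fix $\gamma\in(G_*,1)$ and put $\varepsilon=1/k$, $J=\gamma k^2$. Use the conformal coordinates $x=k\varphi$, $z=k\ln r$. Let the boundary be $z=Z(x)$, with $Z$ even, $2\pi$-periodic and of zero mean.

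Write $u=k(\gamma z+W)+\mathrm{const}$. Then $W$ is the bounded harmonic function in $z>Z(x)$ with boundary value

$$B_\varepsilon(Z)=e^{-\varepsilon Z}\big[K(Z)+\varepsilon(1+Z'^2)^{-1/2}\big]-\gamma Z .$$

Let $\mathcal D(Z)$ be the Dirichlet–Neumann operator that sends this value to $W_z-Z'W_x$ on the boundary. The growth law is exactly

$$r\,\partial_tr=k^2\big[\gamma+\mathcal D(Z)B_\varepsilon(Z)\big].\tag{17}$$

Self-similarity is therefore equivalent to

$$B_\varepsilon-\langle B_\varepsilon\rangle-\gamma\,\mathcal D(Z)^{-1}\Big[\frac{e^{2\varepsilon Z}}{\langle e^{2\varepsilon Z}\rangle}-1\Big]=0,\tag{18}$$

where the inverse is taken on functions of zero mean. Flatten the domain and apply the Schauder estimates. This shows that the left side is a smooth map of $(\varepsilon,\gamma,Z)$, from even zero-mean $Z\in C^{2,1/2}$ to even zero-mean functions in $C^{0,1/2}$.

At $\varepsilon=0$, equation (18) reduces to (11). Let $Z_\gamma$ be its solution of minimal period $2\pi$ with a maximum at $x=0$. The linearisation at $Z_\gamma$ is

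$$\xi\mapsto-\big[(1+Z_\gamma'^2)^{-3/2}\xi'\big]'-\gamma\xi ,$$

a Fredholm operator of index zero.

Every even solution of the linearised equation is a multiple of $\xi=\partial Z/\partial Z(0)$, the derivative along solutions of (11) at fixed $\gamma$. Let $P$ be their half-period. Differentiating $Z'(P)=0$ gives

$$\xi'(\pi)=-Z_\gamma''(\pi)\,dP/dZ(0).$$

This is nonzero because $I'>0$. So $\xi$ is not $2\pi$-periodic, and the linearisation is invertible.

The implicit function theorem gives a solution $Z=Z_\gamma+O(\varepsilon)$ of (18) for all large $k$. It is continuous in $\gamma$, and the estimates are uniform on compact subsets of $(G_*,1)$. The solution is smooth by elliptic regularity. It is cellular because $Z_\gamma''\ne0$ at $x=0$ and $x=\pi$.

For this crystal $R=1+O(\varepsilon)$, $q=O(\varepsilon)$ and $\bar\kappa=O(k)$. Hence (5) gives $R/R^S=\gamma+O(1/k)$. Together with (16) and the intermediate value theorem, this proves the main result.

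**Result 1.** *Let $R^{ss}(k,\theta)$ be the infimum of the radii of cellular self-similar crystals with tilt at most $\theta\in(0,\pi/2]$, at given $R^*$. Then $R^{ss}/R^S\to G(\theta)$ as $k\to\infty$. With no restriction on the tilt,*

$$\lim_{k\to\infty}\frac{R^{ss}}{R^S}=\frac{16\pi}{\Gamma(1/4)^4}=0.2909\ldots\tag{19}$$

*For large $k$, every value of $R/R^S$ in a given compact subinterval of $(G_*,1)$ is attained by such a crystal, with $r_{\max}-r_{\min}=O(R/k)$.*

Three consequences follow.

1. Lower the supersaturation in proportion to $1/R(t)$, so that $R/R^*$ stays fixed. Then $r(\varphi,t)=(1+3ct)^{1/3}r(\varphi,0)$ solves (1)–(2) for all $t\ge0$. Take, for example, $R=0.3R^S$ and $k$ large. The crystal stays forever below $R^b$, yet its perturbation grows without bound.

2. Let $k_S\gg1$ be the linearly neutral mode at a given $R$. Self-similar cells exist for $k_S<k<1.854\,k_S$, apart from margins of width $o(k_S)$. The circle is linearly stable to all these modes. The number of coexisting forms thus grows at least as $\sqrt{R/R^*}$, whereas the intervals $[\Lambda^b,\Lambda^S]$ in (3) do not even overlap.

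3. Pure harmonics also violate the binodal. Take $r=1+\varepsilon\delta\cos k\varphi$ and $\gamma=1-\delta^2/4$, with $\delta$ small and fixed. Then
$$B_\varepsilon=\tfrac18\delta^3(3\cos3x-\cos x)+O(\delta^5)+O(\varepsilon),\qquad \mathcal D=-|\partial_x|+O(\delta).$$
By (17), the coefficient of $\cos k\varphi$ in $r$ changes at the rate $k^2[\delta^3/8+O(\delta^4)+O(\varepsilon)]$. For large $k$ this is positive, although $R/R^S\to1-\delta^2/4$ and so $R<R^b$.

### 3. The growth of a cylindrical crystal of arbitrary form

Let $R^N(k)$ be the infimum of the critical radius (9) over all non-circular admissible crystals. Below $R^N$ the amplitude $N$ decreases for every such shape. Above it, $N$ increases for some shape.

**Lower bound.** Let $k\ge5$. First,

$$F(p)\ge\mu p-\mu^2/4\qquad\text{for }|\mu|\le1 .\tag{20}$$

To see this, put $\sigma=\sqrt{1+p^2}$. For $|p|\le1$ we have $F=p^2(\sigma+2)/(\sigma^2+\sigma)\ge p^2$. For $|p|\ge1$ we have $F=1+(p^2-1)/\sigma\ge|p|$. Either bound implies (20).

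Let $\beta=\varphi-\alpha$. As a function of $\alpha$ it has period $2\pi/k$ and zero mean, and $d\beta/d\alpha>-1$. Hence $|\beta|\le\pi/k$.

Put $v=(f/\zeta)^{-1/2}=\sum v_n\zeta^{-nk}$, which equals $r^{-1/2}e^{-i\beta/2}$ on the boundary. Let $S_0=\sum_{n\ge1}|v_n|^2$. Parseval's formula gives

$$S\equiv\frac1{2\pi}\oint\frac{d\beta}r=2k\sum_n n|v_n|^2\ge2kS_0,\qquad T\equiv\langle1/r\rangle-1/\rho=S_0+S .$$

Next,

$$\langle\beta^2/r\rangle=\langle\beta^2/r\rangle_\alpha+\frac1{2\pi}\oint\frac{\beta^2d\beta}{r}\le\Big(\frac{1.034}k+\frac{\pi^2}{k^2}\Big)S .\tag{21}$$

For the first term, use $\beta^2\le4.136\sin^2(\beta/2)$, valid for $|\beta|\le\pi/5$, and $\langle(\mathrm{Im}\,v)^2\rangle_\alpha=S_0/2$.

For the second term, extend $\eta+i\beta$ to $|\zeta|>1$ as $\Phi=\ln(f/\zeta)$. Stokes' theorem gives

$$\oint\beta^je^{-\eta}d\beta=\iint_{|\zeta|>1}\beta^je^{-\eta}|\Phi'|^2,\qquad j=0,2 .$$

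The bound $|\beta|\le\pi/k$ holds throughout $|\zeta|>1$ by the maximum principle, and (21) follows.

Now take $\mu=k\beta/\pi$ in (20). Integration by parts gives $\langle\beta p/r\rangle=S$. With (21),

$$\langle F/r\rangle\ge\Big(\frac k\pi-\frac{1.034k}{4\pi^2}-\frac14\Big)S\ge(0.292k-0.25)S .$$

Moreover $S\ge(1-\frac1{2k})T$, and Jensen's inequality gives $T\ge1/R-1/\rho$. By (6) and (10),

$$\bar\kappa-\langle\kappa\rangle\ \ge\ \langle F/r\rangle-T\ \ge\ (0.29k-1.4)\,(1/R-1/\rho).$$

Since $q\le3/2$, we obtain

$$\Lambda_c\ge(0.29k-1.4)\frac{1-e^{-q}}q\ge0.145k-0.7 .\tag{22}$$

**Upper bound.** Let $\mathbf r$ be the position vector. The Rellich identity takes the form

$$\langle\mathbf r\cdot\mathbf n/|f'|\rangle_\alpha=\langle\mathrm{Re}\,(f/\zeta f')\rangle_\alpha=1 .$$

With $\kappa_+=\max(\kappa,0)$, the Cauchy–Schwarz inequality then gives

$$\bar\kappa\le\min\Big\{\max\kappa,\ \Big(\frac1{2\pi}\oint\frac{\kappa_+^2\,ds}{\mathbf r\cdot\mathbf n}\Big)^{1/2}\Big\}.\tag{23}$$

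Take the set of points within unit distance of $k$ equally spaced radial segments of length $L=10k$ issuing from the origin. Its boundary consists of unit semicircles, straight walls and, for $k\ge3$, concave corners.

Round the corners with small concave arcs and then mollify $r(\varphi)$. The quantities $R$, $r_{\max}$, $\langle\kappa\rangle$ and the right side of (23) converge as the smoothing is removed. It therefore suffices to evaluate them for the limiting shape.

On each semicircle $\mathbf r\cdot\mathbf n=1+L\cos\vartheta$, with $|\vartheta|\le\pi/2$. Each semicircle contributes $2\arctan(1/L)$ to $\oint\kappa\,d\varphi$, and each corner contributes $-\sin(2\pi/k)$. Thus

$$\pi R^2=k\Big(2L+\frac\pi2-\cot\frac\pi k\Big),\qquad \langle\kappa\rangle=\frac k\pi\arctan\frac1L-\frac k{2\pi}\sin\frac{2\pi}k ,$$

$$\bar\kappa^2\le\min\Big\{1,\ \frac{k\,\mathrm{arcosh}\,L}{\pi\sqrt{L^2-1}}\Big\},\qquad \rho\ge4^{-1/k}(L+1).$$

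The crystal is admissible, since $R\ge2.5k$ and $r_{\max}\le10.5k$. Substitution in (9) gives the following bounds, all with room for the smoothing.

| $k$ | $\bar\kappa-\langle\kappa\rangle<$ | $R<$ | $q>$ | $\Lambda_c<$ | $\Lambda^b$ |
|---|---|---|---|---|---|
| 2 | 0.35 | 5.15 | 0.71 | 2.6 | 4 |
| 3 | 0.79 | 7.64 | 0.93 | 6.5 | 9.6 |
| 4 | 1.02 | 10.2 | 1.04 | 10.1 | 120/7 |
| $\ge5$ | 2 | $2.53k$ | 1.09 | $4.7k$ | $>k^2$ |

Also $R\langle\kappa\rangle<0.17$ for $k=2$, and $\langle\kappa\rangle<0$ for $k\ge3$. So $R_c/R^*<1+A\Lambda_c$ in every case. Together with (9) and (22), this proves the second result.

**Result 2.** *For every $k\ge2$, $R^N<R^b$. For $k\ge5$,*

$$\Big(A-\frac32\Big)(0.145k-0.7)\ \le\ \frac{R^N}{R^*}\ \le\ 1+5Ak .\tag{24}$$

*In particular, while $R/R^*$ is below the left side of (24), $N$ decreases along every solution that remains admissible, whatever its amplitude.*

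The range of unconditional decay thus grows as $k$. The binodal of [3] grows as $k^2$, and overestimates this range by an unbounded factor.

### 4. The growth of a spherical crystal

In three dimensions, (1) holds with $\kappa$ replaced by the sum $H$ of the principal curvatures, and $u\to2/R^*$ at infinity. Let $R$ be the radius of the ball of equal volume, and put

$$N=2\pi R^2-\int_{\rm crystal}\frac{d^3\mathbf r}{r}.$$

For small deviations $N\simeq\frac12\int(r-R)^2d\Omega$, which is again the squared amplitude.

Let $\rho$ be the electrostatic capacity. Let $\bar H$ be the average of $H$ over the equilibrium charge, and $\langle H\rangle$ its average over the solid angle. Pair $u-2/R^*$ in Green's identity first with the equilibrium potential and then with $1/r$. This gives

$$\oint V\,dS=4\pi\rho\Big(\frac2{R^*}-\bar H\Big),\qquad \oint\frac Vr\,dS=4\pi\Big(\frac2{R^*}-\langle H\rangle\Big).$$

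Now $\dot N=R^{-1}\oint V\,dS-\oint V\,dS/r$, and $\rho>R$ unless the crystal is a ball. Hence $\dot N>0$ exactly when $R>R_c$, where

$$\frac{R_c}{R^*}=\frac{\rho\bar H-R\langle H\rangle}{2(\rho/R-1)} .\tag{25}$$

On an ellipsoid the equilibrium charge density is proportional to $\mathbf r\cdot\mathbf n$. Minkowski's formula $\oint H\,\mathbf r\cdot\mathbf n\,dS=2\,\mathrm{Area}$ therefore gives $\bar H=2\,\mathrm{Area}/(3\,\mathrm{Volume})$. For the spheroid with semi-axes $8,1,1$,

$$R=2,\qquad \rho=\frac{\sqrt{63}}{\mathrm{arcosh}\,8}=2.8668\ldots,\qquad \bar H=\frac18+\frac{8\arccos(1/8)}{\sqrt{63}}=1.5818\ldots$$

The azimuthal curvature is at least 1 everywhere, so $\langle H\rangle\ge1$. Substitution in (25) gives the third result.

**Result 3.** *The critical radius of a distorted sphere is given exactly by (25). For the spheroid with axis ratio 8, $R_c<2.93R^*$.*

For comparison, the lowest mode that changes the shape, $l=2$, has $R^S=7R^*$ and $R^b=4R^*$ [3]. All higher modes have larger binodals.

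## CONCLUSION

The entropy production binodal is not a lower limit of finite-amplitude instability in the Mullins–Sekerka model. The entropy production difference in [3] is proportional to $d(R^{1/2}\delta)/dt$ for the cylinder and to $d(R\delta)/dt$ for the sphere, where $\delta$ is the linear amplitude. It marks the neutral point of a rescaled linear problem and contains no nonlinear information. The agreement reported for particular harmonics [5–7] cannot extend to all $k$.

Two limits derived from the nonlinear equations take its place for the cylinder. Self-similar cellular growth becomes possible at $0.2909\ldots R^S$, asymptotically in $k$, however amplitude is measured. Growth of the mean-square amplitude becomes possible much earlier, at a radius of order $kR^*$.

The results have the following limitations:

- The existence part of Result 1 requires large $k$, and no explicit threshold for $k$ is obtained.
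- The lower bound in Result 1 concerns mirror-symmetric cells with one tip per period. It does not assert that all other perturbations decay.
- Results 2 and 3 concern the instantaneous growth of $N$, not the final fate of the crystal. The constants in (24) are not sharp.
- Axial perturbations of the cylinder are not treated, and the exact minimum of (25) for the sphere remains open.

## REFERENCES

[1] W. W. Mullins and R. F. Sekerka, J. Appl. Phys. **34**, 323 (1963).

[2] S. R. Coriell and R. L. Parker, J. Appl. Phys. **36**, 632 (1965).

[3] L. M. Martiouchev, V. D. Seleznev and I. E. Kuznetsova, JETP **91**, 132 (2000).

[4] P. P. Debroy and R. F. Sekerka, Phys. Rev. E **53**, 6244 (1996).

[5] L. M. Martyushev and S. V. Serebrennikov, Pis'ma Zh. Tekh. Fiz. **32**, no. 14 (2006).

[6] L. M. Martyushev and E. A. Chervontseva, EPL **90**, 10012 (2010).

[7] L. M. Martyushev, arXiv:1011.4137.

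[8] L. M. Martyushev, R. D. Bando and E. A. Chervontseva, Pis'ma Zh. Eksp. Teor. Fiz. **108**, 35 (2018).

[9] S. Li, J. S. Lowengrub, P. H. Leo and V. Cristini, J. Cryst. Growth **267**, 703 (2004).

[10] M. Ben Amar, Phys. Rev. A **44**, 3673 (1991).

[11] T. Dombre and V. Hakim, Phys. Rev. A **36**, 2811 (1987).

[12] M. Ehrnström, J. Escher and B.-V. Matioc, arXiv:1303.6724.

[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Ch. 5.

[14] S. Richardson, J. Fluid Mech. **56**, 609 (1972).

[15] T. Alazard and D. Bresch, arXiv:2004.03440.
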